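# Optimal confinement of a Brownian particle levitated in a quadrupole trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how tightly a time-dependent quadrupole field of gradient at most $\epsilon$ can hold a Brownian particle of mass $m$ and damping $\gamma$. Earlier work treats prescribed drives; here the drive is arbitrary. In the radial plane of a linear trap we prove, at every pressure, that the position variance exceeds $k_BT\gamma^2/m\epsilon^2$ and that the kinetic energy is at least twice its thermal value. When $m\epsilon/\gamma^2$ is below an absolute constant we solve the optimization exactly: a uniformly rotating saddle is the best drive, and it is the only periodic optimum. At all pressures it is within a factor 3.6 of the optimum. We also give explicit error bounds for the Ornstein–Uhlenbeck approximation of the motion, and the sharp leading-order confinement limit in three dimensions.

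## Introduction

Levitated micro- and nanoparticles are mechanical oscillators with no material contact to their surroundings [1]. Paul traps [2] hold them without optical heating, from high vacuum up to ambient pressure. In a gas, thermal motion spreads the particle over a finite region, which limits how well it can be imaged or coupled to light. The field gradient is restricted by the available voltage, but its dependence on time can be chosen freely. It is then natural to ask which drive gives the smallest position variance.

The thermal motion under a sinusoidal drive is well studied [3–6]. Izmailov *et al.* [7] used WKB theory and averaging to obtain a Bessel-function formula for the variance at strong damping. Conangla *et al.* [8] approximated the motion by an Ornstein–Uhlenbeck (OU) process and derived its power spectral density (PSD). Their Floquet exponent and variance are

$$
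\lambda\approx-\frac{m\epsilon^2}{2\gamma^3},\qquad \mathbb E[x^2]\approx2\sigma_0^2,\qquad \sigma_0^2\triangleq\frac{k_BT\gamma^2}{m\epsilon^2}. \tag{1}
$$

Other drives have a long history, among them three-phase voltages [9], square waves [10] and the rotating saddle [11,12]. Hasegawa and Bollinger [12] showed that a rotating field can confine more tightly than an oscillating one. The gain in stiffness is a factor of two [13], and such an ion trap has recently been built [14]. Tandeitnik *et al.* [15] computed the stability threshold and thermal PSD of a damped rotating saddle. Each of these works fixes the form of the drive. We know of no bound on the variance that holds for all drives, and of no proof that some drive is optimal.

Here we provide both. We first show that the variance in Eq. (1) is a limiting case of an exact inequality, valid at all pressures. We then prove the OU approximation with explicit errors, for every waveform and in every dimension. Finally, we identify the exact optimum among all planar drives at strong damping, which is our main result.

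## Equation of motion

The position $x\in\mathbb R^d$ and velocity $v=\dot x$ obey

$$
m\ddot x+\gamma\dot x+K(t)x=\sqrt{2\gamma k_BT}\,\xi(t),\qquad \|K(t)\|\le\epsilon . \tag{2}
$$

Here $\xi$ is a unit white noise, $\|\cdot\|$ is the operator norm, and the *drive* $K(t)$ is any deterministic, measurable, symmetric matrix function on $\mathbb R$. Laplace's equation requires $\operatorname{tr}K=0$. A uniform field only shifts the mean position, so we omit it. The equation of Ref. [8] describes one axis of the planar drive $K=\epsilon\cos(\omega_{\rm d}t)\operatorname{diag}(-1,1)$.

We measure time in units of $m/\gamma$ and length in units of $\sqrt{mk_BT}/\gamma$. Then $m=\gamma=k_BT=1$, the bound on $\|K\|$ becomes

$$
\eta\triangleq m\epsilon/\gamma^2,
$$

and $\sigma_0^2=\eta^{-2}$.

We call a drive *confining* if a particle released from rest at time $t_0$ has a covariance bounded uniformly in $t_0$ and $t\ge t_0$. This covariance increases as $t_0\to-\infty$, and the limit defines a centered Gaussian steady state. Its covariance is also uniformly positive definite, because the noise spreads over all of phase space in a fixed short time. From now on the drive is confining and the particle is in this state.

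We write $\langle g\rangle=\lim_k t_k^{-1}\int_0^{t_k}g\,dt$, along any sequence $t_k\to\infty$ for which the finitely many averages we use converge. Every sequence has such a subsequence, so our lower bounds also hold for the lower limit. The derivative of a bounded function has zero average. The quantity to minimize is the variance per axis,

$$
\sigma_x^2\triangleq\langle\mathbb E|x|^2\rangle/d .
$$

## A bound at all pressures

Let $d=2$ and let $\eta$ be arbitrary. In this section we assume only $\operatorname{tr}K\le0$, which allows for static confinement along the trap axis. The moments $X=\mathbb E[xx^\top]$, $\Sigma=\mathbb E[vx^\top]$ and $V=\mathbb E[vv^\top]$ satisfy

$$
\dot X=\Sigma+\Sigma^\top,\qquad \dot\Sigma=V-\Sigma-KX,\qquad \dot V=2-2V-K\Sigma^\top-\Sigma K .
$$

Given $x$, the velocity has mean $Mx$ and covariance $\Theta$, where $M=\Sigma X^{-1}$ and $\Theta=V-MXM^\top$. Differentiating, we find

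$$
\begin{aligned}
\dot X&=MX+XM^\top,\\
\dot M&=\Theta X^{-1}-M-M^2-K,\\
\dot\Theta&=2-2\Theta-M\Theta-\Theta M^\top .
\end{aligned} \tag{3}
$$

Hence $\frac{d}{dt}\log(\det X\det\Theta)=2\operatorname{tr}\Theta^{-1}-4$, and so $\langle\operatorname{tr}\Theta^{-1}\rangle=2$. The arithmetic–geometric mean (AM–GM) and Jensen inequalities give

$$
\tfrac12\langle\operatorname{tr}\Theta\rangle\ge\langle\sqrt{\det\Theta}\rangle\ge1 . \tag{4}
$$

Now consider the area $a=\sqrt{\det X}$, for which $\dot a=a\operatorname{tr}M$. In two dimensions $(\operatorname{tr}M)^2-\operatorname{tr}M^2=2\det M$. Therefore

$$
\ddot a+\dot a=a\left[2\det M+\operatorname{tr}(\Theta X^{-1})-\operatorname{tr}K\right], \tag{5}
$$

and the left side has zero average. By AM–GM, $\operatorname{tr}(MXM^\top)\ge2a|\det M|$ and $a\operatorname{tr}(\Theta X^{-1})\ge2\sqrt{\det\Theta}$. It follows that

$$
H_0\triangleq\langle\mathbb E|Mx|^2\rangle\ge-2\langle a\det M\rangle\ge2 .
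$$

Since $\mathbb E|v|^2=\mathbb E|Mx|^2+\operatorname{tr}\Theta$, Eq. (4) gives

$$
H\triangleq\langle\mathbb E|v|^2\rangle-2\ge H_0\ge2 . \tag{6}
$$

To bound the force, we average the equations for $\operatorname{tr}V$, $\operatorname{tr}\Sigma$ and $\operatorname{tr}X$:

$$
\langle\mathbb E[Mx\cdot Kx]\rangle=-H,\qquad \langle\mathbb E[x\cdot Kx]\rangle=H+2,\qquad \langle\mathbb E[x\cdot Mx]\rangle=0 .
$$

Thus $x$ and $Mx$ are orthogonal for the inner product $\langle\mathbb E[\,\cdot\,]\rangle$. Bessel's inequality yields

$$
\langle\mathbb E|Kx|^2\rangle\ge\frac{H^2}{H_0}+\frac{(H+2)^2}{\langle\mathbb E|x|^2\rangle}\ge2+\frac{8}{\sigma_x^2}. \tag{7}
$$

The left side is at most $2\eta^2\sigma_x^2$. Solving for $\sigma_x^2$, we conclude that *every confining planar drive, at every pressure, satisfies*

$$
\sigma_x^2\ge\sigma_0^2\,\frac{1+\sqrt{1+16\eta^2}}{2}. \tag{8}
$$

## OU approximation and PSD

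Let $d$ be arbitrary and $\eta\le1/5$. Define

$$
r=\frac{1-\sqrt{1-4\eta}}{2},\qquad \delta=\frac{r}{(1-r)(1-2r)}<1 .
$$

Both are $\eta+O(\eta^2)$. In place of a WKB series we use a Riccati transformation, a standard tool of singular perturbation theory [16]. The map $U\mapsto-\int_{-\infty}^te^{s-t}(K+U^2)\,ds$ is a contraction on symmetric matrix functions with $\|U\|\le r$. Its fixed point solves

$$
\dot U+U+U^2+K=0 . \tag{9}
$$

With $f=v-Ux$, the equation of motion splits exactly:

$$
\dot x=Ux+f,\qquad \dot f=-(1+U)f+\sqrt2\,\xi . \tag{10}
$$

We compare $x$ with the OU process $\dot x_{\rm OU}=Ux_{\rm OU}+\sqrt2\,\xi$, whose time-dependent drift retains the micromotion. Let $S(\omega)=t^{-1}\mathbb E|\int_0^tx_j(s)e^{-i\omega s}ds|^2$ for any component $j$, and define $S_{\rm OU}$ likewise. At every frequency and for every window length (see Appendices),

$$
\left|\sqrt S-\sqrt{S_{\rm OU}}\right|\le\frac{2r}{1-r}\sqrt{S_{\rm OU}}+\frac{\sqrt2}{1-r}. \tag{11}
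$$

The last term accounts for inertia. Compared with the diffusive level $\sqrt2/\omega$, it is small when $\omega\ll\gamma/m$.

Suppose now that $\langle\operatorname{tr}K\rangle=0$. Let $U_1$ be the bounded solution of $\dot U_1+U_1=-K$. Then $k\triangleq\langle\operatorname{tr}U_1^2\rangle$ is the trace of the usual damped pseudopotential stiffness. We show in the Appendices that

$$
\frac{k}{(1+r)^2}\le-\langle\operatorname{tr}U\rangle\le\frac{k}{(1-r)^2},\qquad
1-\delta\le\frac{-\langle\operatorname{tr}U\rangle}{\langle\operatorname{tr}X^{-1}\rangle}\le1+\delta . \tag{12}
$$

Since $k\le\langle\operatorname{tr}K^2\rangle$ and $\langle\operatorname{tr}X\rangle\langle\operatorname{tr}X^{-1}\rangle\ge d^2$, this implies

$$
\sigma_x^2\ge(1-\delta)(1-r)^2\,\frac{d}{\langle\operatorname{tr}K^2\rangle}. \tag{13}
$$

For $d=1$ and a periodic drive, Eq. (10) shows that the larger Floquet exponent is $\lambda=\langle U\rangle=-\langle U^2\rangle$. Every nonzero drive of zero mean is therefore confining. For the sinusoid, Eq. (12) reads, in physical units,

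$$
\lambda=-\frac{m\epsilon^2\,[1+O(\eta)]}{2\gamma(\gamma^2+m^2\omega_{\rm d}^2)},\qquad
\frac1{\langle X^{-1}\rangle}=2\sigma_0^2\left(1+\frac{m^2\omega_{\rm d}^2}{\gamma^2}\right)[1+O(\eta)], \tag{14}
$$

uniformly in $\omega_{\rm d}$. The variance formula of Ref. [8] thus describes the *harmonic* time average of the variance, however large the micromotion.

The bound (13) is sharp as $\eta\to0$. Take a fixed one-dimensional waveform of zero mean, with amplitude $\eta$ and period $\eta^{-1/2}$. Then $k/\langle K^2\rangle\to1$. Also $\frac{d}{dt}\log X\ge-2r$ by Eq. (A2) below, so $\max X/\min X\to1$. Hence

$$
\langle X\rangle=\frac{1+o(1)}{\langle K^2\rangle}. \tag{15}
$$

This applies to each axis of a diagonal drive.

## Optimal drive

We return to $d=2$ with $\operatorname{tr}K=0$. With $z=x_1+ix_2$, the vector $Kx$ becomes $\kappa(t)\bar z$, where $|\kappa|\le\eta$. The rotating drive is $\kappa=\eta e^{i\Omega t}$, a saddle that turns at angular velocity $\Omega/2$. It is confining when $s\triangleq16\eta^2/[\Omega^2(4+\Omega^2)]<1$, and its exact variance is (see Appendices)

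$$
\frac{\sigma_{\rm rot}^2(\Omega)}{\sigma_0^2}=1+\Omega^2+\frac{4\eta^2}{\Omega^2(1-s)} . \tag{16}
$$

This function has a unique positive minimizer $\Omega_*$, with

$$
\Omega_*^2=2\eta+O(\eta^2),\qquad \sigma_{\rm rot}^2(\Omega_*)=\sigma_0^2\left[1+4\eta+4\eta^2+O(\eta^3)\right]. \tag{17}
$$

For any $\eta$, the choice $\Omega^2=6\eta$ gives $s\le4/9$. Together with Eq. (8), this shows that

$$
\frac{1+\sqrt{1+16\eta^2}}2\le\inf_K\frac{\sigma_x^2}{\sigma_0^2}\le1+7.2\,\eta . \tag{18}
$$

The two sides differ by a factor of at most 3.6, and the factor tends to 1 as $\eta\to0$. At strong damping the gap can be closed completely.

**Theorem.** *There is an absolute constant $\eta_0>0$ such that, for $\eta\le\eta_0$, every confining planar drive with $\operatorname{tr}K=0$ and $\|K\|\le\eta$ satisfies*

$$
\sigma_x^2\ \ge\ \exp\left\langle\log\tfrac12\mathbb E|x|^2\right\rangle\ \ge\ \sigma_{\rm rot}^2(\Omega_*). \tag{19}
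$$

*A periodic drive attains $\sigma_x^2=\sigma_{\rm rot}^2(\Omega_*)$ only if $\kappa=\eta e^{\pm i\Omega_*t+i\varphi}$ almost everywhere, for some constant $\varphi$.*

The competing drives need not be periodic, smooth or close to a rotation. The proof is in the Appendices.

## Results and discussion

Equation (16) shows what sets the optimum. The term $\Omega^2$ is the cost of driving too fast for the particle to respond, and the last term is the cost of micromotion. They balance at $\Omega_*\approx\sqrt{2\epsilon/m}$, which does not depend on pressure to leading order.

By Eq. (13), a sinusoid has at least twice the optimal variance as $\eta\to0$, in agreement with the known stiffness ratio [12,13]. By Eq. (15), a square wave ties with the rotating drive at leading order. The pseudopotential alone therefore cannot identify the optimum. The theorem decides the question to all orders in $\eta$.

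As an illustration, take $m=10^{-17}$ kg, $\gamma=3.5\times10^{-11}$ kg/s and $T=295$ K from Ref. [8], with $\epsilon=10^{-6}$ N/m. Then $\eta\approx0.008$. Equation (8) forbids $\sigma_x<0.70\ \mu$m, and Eq. (13) puts every sinusoid above $0.98\ \mu$m. The rotating drive gives $0.72\ \mu$m at about 70 kHz.

Equations (6) and (7) do not involve the amplitude of the drive. In the pseudopotential approximation, micromotion and secular motion carry equal kinetic energy [17]. Equation (6) turns this into an exact inequality: the radial kinetic energy averages at least $2k_BT$, so the trap delivers a power of at least $2\gamma k_BT/m$ to the gas. Equation (7) says that the mean square force per axis exceeds $\gamma^2k_BT/m$. Multiplying the variance (1) by the mean square stiffness $\epsilon^2/2$ gives exactly this value. The rotating drive at $\Omega_*$ saturates these bounds as $\eta\to0$.

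In three dimensions, $\operatorname{tr}K=0$ and $\|K\|\le\eta$ imply $\operatorname{tr}K^2\le2\eta^2$. Equation (13) then gives

$$
\sigma_x^2\ge\tfrac32\sigma_0^2\,[1-O(\eta)] . \tag{20}
$$

To reach this limit, let each diagonal entry of $K$ run through the steps $\eta(1,1,0,-1,-1,0)$, with the three axes shifted by one third of a period. The trace vanishes at all times, and Eq. (15) gives $\sigma_x^2=[\tfrac32+o(1)]\sigma_0^2$. The end-cap drive $K=\eta\cos(\omega_{\rm d}t)\operatorname{diag}(1,-\tfrac12,-\tfrac12)$ has $\sigma_x^2\ge6\sigma_0^2[1-O(\eta)]$, four times as much.

These comparisons are at equal peak gradient and without feedback. Converting them to equal voltage requires a choice of electrodes.

## Conclusions

We have found the smallest thermal variance that a planar quadrupole field of bounded gradient can produce. It is known exactly at strong damping, where the rotating saddle attains it, and within a factor 3.6 at all pressures. We have also given explicit errors for the OU description and the sharp leading-order limit in three dimensions.

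We have not computed $\eta_0$; the explicit statement for a given $\eta$ is Eq. (18). Whether the rotating saddle remains exactly optimal at low pressure is open, and so is the exact optimum in three dimensions.

## Appendices

### Error bounds for the OU approximation

Start $x$, $f$ and $x_{\rm OU}$ from zero at time $t_0$. For a compactly supported test function $\phi$, write $[w]^2=\mathbb E|\int_{t_0}^\infty\phi\cdot w\,dt|^2$. The propagator of $f$ has norm at most $e^{-(1-r)t}$. The Itô isometry and Young's inequality then give $[f]\le\sqrt2\|\phi\|_2/(1-r)$.

By Eq. (10), the difference $w=x+f-x_{\rm OU}$ obeys $\dot w=Uw-2Uf$. Let $\psi$ solve $-\dot\psi=U\psi+\phi$ and vanish at late times. Integration by parts gives

$$
\int\phi\cdot x_{\rm OU}=\sqrt2\int\psi\cdot\xi,\qquad \int\phi\cdot w=-2\int U\psi\cdot f .
$$

Applying the bound on $f$ with the test function $U\psi$, we obtain $[w]\le\frac{2r}{1-r}[x_{\rm OU}]$. As $2r/(1-r)<1$, the quantity $[x_{\rm OU}]$ stays bounded when $t_0\to-\infty$. A normalized, windowed exponential $\phi$ now gives Eq. (11).

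The steady-state moments $F=\mathbb E[ff^\top]$ and $Y=\mathbb E[fx^\top]$ are bounded solutions of

$$
\dot F=2-(1+U)F-F(1+U),\qquad \dot Y=F-Y-UY+YU .
$$

The equation for $F-1$ has decay rate at least $2(1-r)$ and source $-2U$. The equation for $Y-1$ has decay rate at least $1-2r$ and source $F-1$. Hence

$$
\|F-1\|\le\frac r{1-r},\qquad \|Y-1\|\le\delta . \tag{A1}
$$

From $\dot X=UX+XU+Y+Y^\top$ we get

$$
\tfrac{d}{dt}\log\det X=2\operatorname{tr}U+2\operatorname{tr}(YX^{-1}). \tag{A2}
$$

Its average, with Eq. (A1), is the second part of Eq. (12).

For the first part, the trace of Eq. (9) gives $-\langle\operatorname{tr}U\rangle=\langle\operatorname{tr}U^2\rangle$. A bounded solution of $\dot w+w=g$ satisfies $\langle|w|^2\rangle=\langle w\cdot g\rangle$, and so $\langle|w|^2\rangle\le\langle|g|^2\rangle$. Taking $w=U_1$ gives $k\le\langle\operatorname{tr}K^2\rangle$. Taking $w=U-U_1$ and $g=-U^2$ gives $\langle\operatorname{tr}(U-U_1)^2\rangle\le r^2\langle\operatorname{tr}U^2\rangle$. The triangle inequality completes the proof.

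### The rotating drive

In the co-rotating frame the characteristic equation is

$$
(\lambda^2+\Omega^2/4)\left[(\lambda+1)^2+\Omega^2/4\right]=\eta^2 .
$$

For small $\eta$, two roots have real part near $-1$ and two have real part $-\eta^2/(1+\Omega^2)+O(\eta^4)$. For an imaginary $\lambda$, the left side can be real and positive only at $\lambda=0$, which is a root exactly when $s=1$. By continuity the drive is confining for $s<1$, in agreement with Ref. [15].

In the steady state, $R=\mathbb E|z|^2$, $V_0=\mathbb E|\dot z|^2$ and $\mathbb E[\bar z\dot z]=iL$ are constant. The moments $P=\mathbb Ez^2$ and $W=\mathbb E\dot z^2$ are proportional to $e^{i\Omega t}$. At $t=0$ the moment equations read

$$
\eta P=V_0+iL,\quad V_0=2+\frac{\Omega L}2,\quad W=-\frac{2i\eta L}{2+i\Omega},\quad \eta R=W+\frac{\Omega^2-i\Omega}{2}P .
$$

The imaginary part of the last equation gives $V_0=\Omega L(1-s/2)$. Hence $\Omega L=4/(1-s)$ and $V_0=2+2/(1-s)$. The real part gives $\eta^2R/2=[1+\Omega^2(1-3s/4)]/(1-s)$, which is Eq. (16).

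With $w=\Omega^2$ and $w_\pm=-2\pm2\sqrt{1+4\eta^2}$, Eq. (16) equals

$$
1+w+\frac{4\eta^2(4+w)}{(w-w_+)(w-w_-)} .
$$

Both residues are positive, so this is strictly convex on the confining range $w>w_+$, and it diverges at both ends. Since $w_+=4\eta^2+O(\eta^4)$ and the two residues are $4\eta^2+O(\eta^4)$ and $O(\eta^4)$, Eq. (17) follows.

### Proof of the theorem

The first inequality in Eq. (19) is Jensen's. For the second, we write the excess cost as a sum of nonnegative terms and a remainder, in the spirit of dissipativity theory [18]. We then show that the nonnegative terms dominate for every drive. Throughout, $\Omega=\Omega_*$ and $\eta$ is small. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

**Step 1. Moment equations.** Write $Ux$ as $-\nu z+q\bar z$, and regard $f$ as complex. Equation (9) becomes

$$
\dot q=-(1-2\nu)q-\kappa,\qquad \dot\nu=-\nu+\nu^2+|q|^2, \tag{B1}
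$$

so $|q|\le r$ and $0\le\nu\le r^2$. Let $R=\mathbb E|z|^2$, $P=\mathbb Ez^2$, $A=\mathbb E|f|^2$, $B=\mathbb Ef^2$, $C=\mathbb E[f\bar z]$ and $D=\mathbb E[fz]$. Equation (10) gives

$$
\begin{aligned}
\dot R&=-2\nu R+2\operatorname{Re}(q\bar P+C),&\dot P&=-2\nu P+2qR+2D,\\
\dot A&=4-2(1-\nu)A-2\operatorname{Re}(q\bar B),&\dot B&=-2(1-\nu)B-2qA,\\
\dot C&=A-C+\bar qD-q\bar D,&\dot D&=B-D+q(C-\bar C).
\end{aligned} \tag{B2}
$$

By Eq. (A1), $B$ and $D$ are $O(\eta)$. The equations for $A$ and $C$ then show that $A-2$ and $C-2$ are $O(\eta^2)$.

Put $p=P/R$, $\rho=(R^2-|P|^2)^{1/2}$ and $h=\operatorname{Re}(C-D\bar p)=2+O(\eta)$. Then

$$
\dot p=2q+\frac{2D}R-2p\operatorname{Re}\left(q\bar p+\frac CR\right),\qquad
\frac{\dot\rho}{\rho}=2(\mu-\nu),\qquad \mu\triangleq\frac h{R(1-|p|^2)} . \tag{B3}
$$

In particular $\langle\mu\rangle=\langle\nu\rangle$. Moreover $\dot\rho\ge2-2r^2\rho$ on all of $\mathbb R$, which forces $R\ge\rho\ge r^{-2}$.

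Rotations of the plane multiply $\kappa,q,P,B,D$ by a common phase, and a reflection conjugates all variables. For the drive $\eta e^{i\Omega t}$, these five variables are proportional to $e^{i\Omega t}$ and the others are constant. We mark the constant values by a star, with $q_*=|q|$ and $p_*=|p|$. They satisfy $\mu_*=\nu_*$ and

$$
q_*^2\left[(1-2\nu_*)^2+\Omega^2\right]=\eta^2,\qquad \nu_*(1-\nu_*)=q_*^2 . \tag{B4}
$$

Thus $q_*\asymp\eta$ and $\nu_*\asymp\eta^2$, while Eq. (17) gives $\Omega^2\asymp\eta$ and $R_*\asymp\eta^{-2}$. On this solution $p=2(q+D/R)/(i\Omega+2\nu)$. Hence $p=(c_1-ic_2)q/q_*$, with real constants

$$
c_1=O(\eta^2),\qquad c_2=\frac{2q_*}\Omega\left[1+O(\eta^{3/2})\right]\asymp\eta^{1/2}.
$$

**Step 2. Scaled variables.** For an arbitrary drive, define $u,b,e_1,e_2,N,y$ by

$$
q=q_*u,\qquad p=c_1u+c_2b,\qquad \dot u=\Omega(e_1-b),\qquad \dot b=\Omega(u+e_2),
$$

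$$
N=\frac{R_*}R-1,\qquad y=\left(\frac\nu{\nu_*},\ \frac{A-2}{\eta^{3/2}},\ \frac{C-2}{\eta^{3/2}},\ \frac B\eta,\ \frac D\eta\right).
$$

By Step 1, the variables $u,y,N$ are $O(1)$, and $b,e_1$ are $O(\eta^{-1/2})$.

The optimal rotating drive and its mirror image trace two circles in the space of $(u,b,e_1,y,N)$. On them $|u|=1$, $b=\mp iu$ and $e_1=e_2=N=0$. Let $\Delta$ be the distance to these circles. Let $\Delta_0$ be the distance from $(u,b)$ to the set $\{|u|=1,\ b=\mp iu\}$.

Call a polynomial in the real components of $(u,b,e_1,y,N)$ *regular* if:

- its coefficients are $O(1)$ and do not depend on the drive;
- its degree in $(b,e_1)$ is at most two;
- it vanishes on both circles.

A regular polynomial is $O(\Delta+\Delta^2)$. The letter $\theta$ denotes a real regular polynomial that is invariant under rotations and reflections, and it may change from line to line.

Equation (B3) gives

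$$
e_2=\left(\frac{2q_*}{c_2\Omega}-1\right)u-\frac{c_1}{c_2}(e_1-b)+\frac2{c_2\Omega}\left[\frac DR-p\operatorname{Re}\left(q\bar p+\frac CR\right)\right].
$$

Inserting the scales above shows that $e_2/\eta$ is regular. Since $\Delta\lesssim\eta^{-1/2}$,

$$
|e_2|^2\lesssim\eta\Delta^2 . \tag{B5}
$$

The invariants $I=|u|^2-1$, $J=|b|^2-1$ and $G=\operatorname{Re}(u\bar b)$ obey

$$
\begin{aligned}
\dot I&=2\Omega\left[\operatorname{Re}(e_1\bar u)-G\right],\\
\dot J&=2\Omega\left[G+\operatorname{Re}(e_2\bar b)\right],\\
\dot G&=\Omega\left[I-J+\operatorname{Re}(e_1\bar b+e_2\bar u)\right].
\end{aligned} \tag{B6}
$$

Equations (B1) and (B2) give

$$
\dot y=\Phi(u,y)=M_0y+\Phi_0(u)+\eta^{1/2}\Phi_1(u,y).
$$

Here $\Phi_0$ and $\Phi_1$ are polynomials with $O(1)$ coefficients, and $M_0y=(-y_1,\,-2y_2,\,y_2-y_3,\,-2y_4,\,y_4-y_5)$. The symmetric part of $M_0$ is at most $-3/4$. For small $\eta$, the symmetric part of $\partial_y\Phi$ is therefore at most $-1/2$ on a ball containing the range of $y$.

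Fix a smooth invariant cutoff $\chi(u,b)$, independent of $\eta$, that equals 1 near $\Delta_0=0$ and is supported where $\Delta_0$ is small. On its support, exactly one rotation or reflection makes $u>0$ and $\operatorname{Im}b<0$. In that frame write $y=y_*+\Upsilon$, where $y_*$ is the value on the circles. Then

$$
\dot\Upsilon=\Phi(|u|,y_*+\Upsilon)-\dot\varphi\,\mathcal J(y_*+\Upsilon),\qquad \Phi(1,y_*)=\Omega\mathcal Jy_* . \tag{B7}
$$

The skew operator $\mathcal J$ multiplies $y_4,y_5$ by $i$ and annihilates the other components. The rate $\dot\varphi=\Omega\operatorname{Im}[(e_1-b)/u]$ is evaluated in the same frame, and equals $\Omega[1+O(\Delta_0+|e_1|)]$. Finally,

$$
\Delta^2\asymp\Delta_0^2+|e_1|^2+N^2+\chi^2|\Upsilon|^2,\qquad |\dot\chi|\lesssim\Omega(\Delta_0^2+|e_1|^2). \tag{B8}
$$

The second bound holds because $\dot\chi$ vanishes unless $\Delta_0\gtrsim1$.

**Step 3. Two identities.** Let $\Lambda=(\eta^2-|\kappa|^2)/q_*^2\ge0$ be the unused amplitude. We have $\kappa=-q_*[\dot u+(1-2\nu)u]$. Expanding its square and using Eq. (B4) gives

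$$
\dot I+I+\Lambda+\Omega^2(|e_1-b|^2-1)=2\nu\dot I+4\nu(1-\nu)I+(1-2\nu_*)^2-(1-2\nu)^2=\eta^2\theta . \tag{B9}
$$

The average of the equation for $\dot G$ gives $\langle|e_1-b|^2-1\rangle=\langle|e_1|^2+2I-J+\eta\theta\rangle$. Therefore

$$
(1+2\Omega^2)\langle I\rangle-\Omega^2\langle J\rangle+\langle\Lambda+\Omega^2|e_1|^2\rangle=\eta^2\langle\theta\rangle . \tag{B10}
$$

For the cost, set $\hat\mu=\mu/\nu_*$, $\hat h=h/h_*$ and $\zeta=(1-|p|^2)/(1-p_*^2)$. Then $1+N=\hat\mu\zeta/\hat h$. With $\Psi(t)=t-1-\log t\ge0$, this reads

$$
\log\frac R{R_*}=(1-\hat\mu)+(1-\zeta)+(\hat h-1)+\Psi(\hat\mu)+\Psi(\zeta)-\Psi(\hat h).
$$

We evaluate the terms as follows.

- From $\langle\mu\rangle=\langle\nu\rangle$ and Eq. (B1), $\langle1-\hat\mu\rangle=-\langle I\rangle-\nu_*\langle y_1^2-|u|^2\rangle$.
- From the definition of $b$, $1-\zeta=c_3J+\eta^{5/2}\theta$, with $c_3=c_2^2/(1-p_*^2)=O(\eta)$.
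- We have $\hat h-1=\eta^{3/2}\theta$, where this $\theta$ is affine in $b$ and independent of $e_1$. Since also $\hat h=1+O(\eta)$, it follows that $\Psi(\hat h)\lesssim\eta^3\Delta^2$.

Thus

$$
\left\langle\log\frac R{R_*}\right\rangle=-\langle I\rangle+c_3\langle J\rangle+\langle\Psi(\hat\mu)+\Psi(\zeta)\rangle+\eta^{3/2}\langle\theta\rangle+O(\eta^3\langle\Delta^2\rangle). \tag{B11}
$$

**Step 4. Linear terms.** We claim that for each $\theta$ there are constants $\alpha_j=O(1)$, independent of the drive, such that

$$
\langle\theta\rangle=\alpha_1\langle I\rangle+\alpha_2\langle J\rangle+\alpha_3\langle N\rangle+O(\langle\Delta^2\rangle). \tag{B12}
$$

Near the circles, the quantities $I,J,G,\operatorname{Re}(e_1\bar u),\operatorname{Re}(e_1\bar b),N,\Upsilon$ are smooth coordinates modulo the symmetries, and they vanish on the circles. Hence $\theta$ equals $\chi$ times a linear form in them, up to $O(\Delta^2)$. Near the circles this is Taylor's theorem. Elsewhere $\Delta\gtrsim1$, and it follows from the degree condition.

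Denote $\langle\chi\,\cdot\,\rangle$ by square brackets. Now average the time derivatives of $\chi I$, $\chi J$, $\chi G$ and $\chi\Upsilon$. By Eqs. (B6)–(B8), up to errors $O(\langle\Delta^2\rangle)$,

$$
[\operatorname{Re}e_1\bar u]=[G],\qquad [G]=\eta\ell_1,\qquad [\operatorname{Re}e_1\bar b]=[J]-[I]+\eta\ell_2,
$$

$$
M_0[\Upsilon]=c\,[I]+\eta^{1/2}\ell_3 .
$$

Here $c=O(1)$ is a constant vector, and the $\ell_j$ are linear in the bracketed coordinates with $O(1)$ coefficients. For small $\eta$, this system expresses all bracketed coordinates through $[I],[J],[N]$, with $O(1)$ coefficients. These three differ from $\langle I\rangle,\langle J\rangle,\langle N\rangle$ by $O(\langle\Delta^2\rangle)$. This proves Eq. (B12).

**Step 5. Quadratic terms.** We claim that

$$
\mathcal E\triangleq\langle\Delta^2+\Psi(1+N)\rangle\lesssim\langle\Lambda+|e_1|^2+\Psi(\hat\mu)+\Psi(\zeta)\rangle . \tag{B13}
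$$

*(i)* Multiply Eq. (B9) by $I$ and average. Since $|I|\lesssim\min(1,\Delta)$ and $|e_1-b|^2-1$ is regular,

$$
\langle I^2\rangle\lesssim\langle\Lambda\rangle+\eta\langle\Delta^2\rangle .
$$

*(ii)* Let $w=1/(1+|b|^2)$, $j=\sqrt w\,J$, $g=\sqrt w\,G$ and $E=|I|+|e_1|+|e_2|$. Note that $\sqrt w|b|\le1$, that $g$ is bounded, and that $\frac{d}{dt}(wJ)=2w^2\dot J$. Equation (B6) gives

$$
\begin{aligned}
\Omega^{-1}\tfrac{d}{dt}(wGJ)&=-j^2+4wg^2+O(|j|E+|g|E),\\
\Omega^{-1}\tfrac{d}{dt}(wGI)&=-2g^2+O(|j|E+|g|E+E^2).
\end{aligned}
$$

Add three times the second line to the first and average. Young's inequality gives $\langle j^2+g^2\rangle\lesssim\langle E^2\rangle$.

Moreover $\Delta_0^2\lesssim I^2+j^2+g^2$. Indeed, the right side vanishes only where $\Delta_0=0$, the functions $I,J,G$ are transverse coordinates there, and $j^2\asymp|b|^2$ for large $b$. With Eq. (B5),

$$
\langle\Delta_0^2\rangle\lesssim\langle I^2+|e_1|^2\rangle+\eta\langle\Delta^2\rangle .
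$$

*(iii)* Equation (B7), the bound on $\partial_y\Phi$ and the skewness of $\mathcal J$ give

$$
\Upsilon\cdot\dot\Upsilon\le-\tfrac12|\Upsilon|^2+O\big(|\Upsilon|(\Delta_0+|e_1|)\big).
$$

Averaging the derivative of $\chi^2|\Upsilon|^2$ and using Eq. (B8), we obtain $\langle\chi^2|\Upsilon|^2\rangle\lesssim\langle\Delta_0^2+|e_1|^2\rangle$.

*(iv)* Let $\varpi(s)=\min(s^2,|s|)$. Then $\varpi(\log t)\lesssim\Psi(t)$ for all $t>0$, and the reverse bound holds when $t=O(1)$. Also $\varpi(s_1+s_2)\lesssim\varpi(s_1)+\varpi(s_2)$. Since $1+N=\hat\mu\zeta/\hat h$ is $O(1)$,

$$
N^2\lesssim\Psi(1+N)\lesssim\Psi(\hat\mu)+\Psi(\zeta)+\eta^3\Delta^2 .
$$

Combining (i)–(iv) with Eq. (B8) bounds $\mathcal E$ by a constant times the right side of Eq. (B13), plus $O(\eta\mathcal E)$. As $\mathcal E$ is finite for a confining drive, the last term can be absorbed. This proves the claim.

**Step 6. Conclusion.** Apply Eq. (B12) to Eqs. (B10) and (B11), and eliminate $\langle I\rangle$. The coefficient of $\langle N\rangle$ in the result is $O(\eta^{3/2})$. We remove that term using $N=-\log(R/R_*)+\Psi(1+N)$, and obtain

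$$
c_4\left\langle\log\frac R{R_*}\right\rangle=c_5\langle\Lambda+\Omega^2|e_1|^2\rangle+\langle\Psi(\hat\mu)+\Psi(\zeta)\rangle+\beta\langle J\rangle+O(\eta^{3/2}\mathcal E). \tag{B14}
$$

The constants $c_4,c_5=1+O(\eta)$ and $\beta$ depend only on $\eta$.

To determine $\beta$, fix $\eta$ and apply Eq. (B14) to the drives $\eta e^{i(\Omega+\tau)t}$ as $\tau\to0$. In this paragraph the implied constants may depend on $\eta$. These drives have $\Lambda=0$, and their steady states depend smoothly on $\tau$. Hence $\mathcal E$, $\Psi(\hat\mu)$ and $\Psi(\zeta)$ are $O(\tau^2)$. Because $\Omega$ minimizes Eq. (16), $\log(R/R_*)$ and $N$ are $O(\tau^2)$ as well. Thus $\beta J=O(\tau^2)$.

Suppose $\beta\ne0$. Then $J=O(\tau^2)$, and Eqs. (B10) and (B12) give $I=O(\tau^2)$. It follows that $|q|-q_*$ and $\nu-\nu_*$ are $O(\tau^2)$. But Eq. (B4) also holds for these drives, with $\Omega+\tau$ in place of $\Omega$. This forces $\tau=O(\tau^2)$, a contradiction. Hence $\beta=0$.

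Now return to an arbitrary drive. Since $\Omega^2\asymp\eta$, Eqs. (B13) and (B14) give absolute constants $c',C'>0$ with

$$
c_4\left\langle\log\frac R{R_*}\right\rangle\ge(c'\eta-C'\eta^{3/2})\,\mathcal E .
$$

For $\eta$ below an absolute constant, the coefficient on the right is positive. As $R_*=2\sigma_{\rm rot}^2(\Omega_*)$, this proves Eq. (19).

If a periodic drive attains the bound, then $\mathcal E=0$, so $\Delta=0$ almost everywhere. By continuity $(u,b)$ stays on one circle. There $\dot u=\pm i\Omega u$ and $\nu=\nu_*$, and Eqs. (B1) and (B4) give $\kappa=\eta e^{\pm i\Omega t+i\varphi}$. ∎
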